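\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\title{On the undecidability of univoque Pisot and Salem families,
and the recognition of Parry numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expansion of $1$ along the two classical kinds of sequences
converging to a Pisot number with minimal polynomial $P$: the Salem roots of
$x^kP+P^*$ and the Pisot roots of $x^kP-A$. We prove that both can carry out
arbitrary computations. In particular no algorithm decides, given a Pisot
number, whether its Salem sequence contains infinitely many univoque numbers,
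and the periods of the expansions can be exponential in $k$. We also prove that
recognizing Parry numbers among algebraic integers with no conjugate on the unit
circle is PSPACE-complete.
\end{abstract}

\section{Introduction}

Since the work of R\'enyi \cite{Re} and Parry \cite{Pa}, a central problem about
numeration in a real base $\beta>1$ has been to read the expansion of $1$ from
the algebraic properties of $\beta$. Two classes of bases have received most of
the attention. A {\em Parry number} is a base in which the greedy expansion of
$1$ is eventually periodic. A {\em univoque} number is a base in which $1$ has
only one representation with integer digits in $[0,\beta)$, see \cite{EJK,KL}.

Pisot numbers are Parry numbers \cite{Be,Sc}, and so are the Salem numbers of
degree $4$ \cite{Bo89} and infinitely many powers of any Salem number
\cite{AH}. Necessary conditions were given by Solomyak \cite{So} and Akiyama
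\cite{Ak}, but the algebraic characterization of Parry numbers has remained an
open problem, see \cite{HH}.

Much of what is known explicitly concerns one-parameter families. Allouche,
Frougny and Hare \cite{AFH} found the smallest univoque Pisot number after
showing that, along several families $x^kP\pm A$ of Pisot polynomials, the
expansions follow patterns of the form
\begin{equation}\label{pattern}
v_1w_1^{\,l}v_2w_2^{\,l}\cdots v_i
\bigl(v_{i+1}w_{i+1}^{\,l}\cdots w_{j-1}^{\,l}v_j\bigr)^\infty .
\end{equation}
Here the words are fixed, and $k$ runs through an arithmetic progression indexed
by $l$. They described a procedure for guessing and proving such patterns, and
suggested that Salem's polynomials $x^kP\pm P^*$ might also have regular
expansions. Panju \cite{Pan} then determined the expansions of all regular Pisot
numbers in $(1,2)$. For Salem's polynomials, patterns were proved under
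additional hypotheses by Hare and Tweedle \cite{HT}, Hichri \cite{Hi}, and Hare
and Orovec \cite{HO}. The last paper also records cases where computation
revealed none.

Is there a general description behind these results? We prove that there is not.

\begin{itemize}
\item For any set $E$ of integers decidable in linear space, there is a Pisot
number whose Salem sequence is, from some point on, univoque exactly at the
indices of an affine copy of $E$. The same holds for a family $x^kP-A$ of Pisot
polynomials (Theorem~\ref{main}). For instance, $E$ may be the set of primes.

\item It is undecidable whether the Salem sequence of a given Pisot number
contains infinitely many univoque numbers (Theorem~\ref{undec}).

\item In both kinds of families the period can be exponential in the degree
(Theorem~\ref{long}). This rules out (\ref{pattern}), and answers the question
of \cite{AFH} on Salem's construction in the negative.

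\item Recognizing Parry numbers among algebraic integers with no conjugate on
the unit circle is PSPACE-complete, even for numbers of bounded size and height
(Theorem~\ref{parry}). Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, Parry numbers
have no characterization that can be verified in polynomial time.
\end{itemize}

The proofs turn a computation into a sequence of carries. Describing expansions
by their carries is the point of view of Boyd's co-factors \cite{Bo96a} and of
shift radix systems \cite{ABBPT}. Writing a computation as a recurrence with a
long delay is classical, see for example \cite{JOS}. Coding states by residue
classes, so that a translation invariant rule can tell them apart, is an idea
used for lattice games and subtraction games \cite{Fi,LW,GV}. The additional
difficulty here is that a Salem polynomial is reciprocal: each coefficient
acts a second time, in mirror image, and the digits must remain admissible.

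\section{Definitions and reminders}

\subsection{Base $\beta$ representations}

Let $\beta>1$ be a non-integer. A {\em representation} of $y$ is a sequence of
digits $e_i\in\{0,\dots,\lfloor\beta\rfloor\}$ with
$y=\sum_{i\ge1}e_i\beta^{-i}$. Every $y$ in
$[0,\lfloor\beta\rfloor/(\beta-1)]$ has one. The {\em greedy expansion}
$d_\beta(1)=(d_i)_{i\ge1}$ and its {\em remainders} $r_i$ are given by
$$
r_0=1,\qquad d_i=\lfloor\beta r_{i-1}\rfloor,\qquad r_i=\beta r_{i-1}-d_i .
$$
By a {\em period} of a sequence we always mean a period of one of its tails.

\begin{theorem}\label{Pa} {\rm\cite{Pa}}
Let $(e_i)_{i\ge1}$ be a sequence of nonnegative integers, infinitely many of
them nonzero, which is lexicographically greater than each of its proper shifts.
Then it is equal to $d_\beta(1)$ for a non-integer $\beta>1$.
\end{theorem}

If $\beta$ is a Parry number, then $\sum_{l\ge1}d_{i+l}t^l$ is a rational
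function with rational coefficients. Hence, if $\beta'$ is a conjugate of
$\beta$ with $|\beta'|>1$, the corresponding conjugate of $r_i$ is
\begin{equation}\label{conj}
r_i'=\sum_{l\ge1}d_{i+l}\,\beta'^{-l}.
\end{equation}
This identity is the basis of Akiyama's criterion \cite{Ak}.

\subsection{Univoque numbers}

Put $\eta(\beta):=\lfloor\beta\rfloor/(\beta-1)-1$. We use the usual uniqueness
criterion in the following numerical form.

\begin{lemma}\label{uni}
\mbox{}
\begin{itemize}
\item[(i)] Suppose that $1=\sum_{l\le i}e_l\beta^{-l}+y\beta^{-i}$, where the
$e_l$ are digits, $e_i\ge1$ and $0\le y\le\eta(\beta)$. Then $\beta$ is not
univoque.
\item[(ii)] The number $\beta$ is univoque if and only if $r_i>\eta(\beta)$ for
all $i\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) both $y$ and $y+1$ have a representation. So the $i$th digit can be
either $e_i$ or $e_i-1$.

For (ii), a representation that first differs from the greedy one at index $i$
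has a smaller digit there, and this forces $r_i\le\eta(\beta)$. Conversely, if
$i\ge1$ is minimal with $r_i\le\eta(\beta)$, then $d_i\ge1$ and (i) applies.
\end{proof}

\subsection{Pisot and Salem numbers}

A {\em Pisot number} is an algebraic integer $>1$ whose other conjugates lie in
the open unit disc. For a {\em Salem number} they lie in the closed disc, and
at least one lies on the circle. For a polynomial $P$ we write
$P^*(x)=x^{\deg P}P(1/x)$, and $\|P\|$ for the sum of the absolute values of its
coefficients.

We recall Salem's construction \cite{Sa}. Let $P$ be the minimal polynomial of a
Pisot number $\theta$ of degree at least $3$, and let $k\ge1$. The reciprocal
polynomial $x^kP+P^*$ is negative at $1$. It has at most one root of modulus
$>1$, by Rouch\'e's theorem applied to $(1+\epsilon)x^kP+P^*$. So it has exactly
one such root $\beta_k>1$. Either $\beta_k$ is a Salem number, or
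$\beta_k+1/\beta_k$ is an integer. Since $\beta_k\to\theta$, the first case
holds for all large $k$. We call $(\beta_k)$ the {\em Salem sequence} of
$\theta$.

\subsection{Machines}

A {\em bounded machine} $\M$ is a deterministic Turing machine working on one
tape of $n$ cells. The tape is initially blank, and the head is on the first
cell. A move off the tape is not executed, and is signalled to the finite
control. The machine runs forever (it may stay in a fixed configuration), and
some of its states are called {\em rejecting}.

We denote by $E(\M)$ the set of $n\ge3$ for which $\M$ never enters a rejecting
state. If membership of $n$ in a set $E$ is decidable in space $O(n)$, then, by
the usual tape compression, $E$ agrees with some $E(\M)$ up to a finite set.

\section{Preliminary combinatorial results}

Throughout this section and the next we fix a bounded machine $\M$. All the
finite objects that do not depend on $n$ or $k$ will be computable from $\M$ in
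polynomial time.

\subsection{A recurrence with two delays}

\begin{lemma}\label{rec}
There exist an alphabet $\Gamma=\{0,\dots,q-1\}$ with $q\ge2$, some of whose
letters are called rejecting, and a map $F:\Gamma^2\to\Gamma$ with the following
properties. For $n\ge3$ let
$$
a_T=0\quad(T<0),\qquad a_T=F(a_{T-1},a_{T-n})\quad(T\ge0).
$$
\begin{itemize}
\item[(i)] No $a_T$ is rejecting if and only if $n\in E(\M)$.
\item[(ii)] The sequence $(a_T)$ is eventually periodic, and each of its periods
is a period of the sequence of configurations of $\M$ on $n$ cells.
\item[(iii)] The letters $a_0,a_1,a_2$ do not depend on $n$, and $a_T=a_2$ for
$2\le T<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the successive configurations $C_0,C_1,\dots$ as words of length $n$, the
state being attached to the scanned cell. Put
$s_0s_1s_2\cdots=\#C_0\#C_1\cdots$, and let $s_T$ be the blank $\square$ for
$T<0$. There is a local rule $\phi$, independent of $n$, such that
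$$
s_T=\phi(s_{T-n-2},s_{T-n-1},s_{T-n})\qquad(T\ge2).
$$
For $2\le T\le n$ this only says that
$\phi(\square,\square,\square)=\phi(\square,\square,\#)=\square$.

Let $c_T$ be $0$, $1$ or $2$ according as $T<0$, $T=0$ or $T>0$, and put
$a_T=(c_T,s_{T-n-1},s_{T-n},s_T)$. For $T\ge0$ this is a fixed function of
$a_{T-1}$ and $a_{T-n}$. Number the quadruples so that
$(0,\square,\square,\square)$ is $0$, and call a quadruple rejecting if its last
entry carries a rejecting state. Properties (i) and (iii) and eventual
periodicity are clear. If $\pi$ is a period of $(a_T)$, then $\pi(n+1)$ is a
period of $(s_T)$, so $\pi$ is a period of $(C_i)$.
\end{proof}

\subsection{Sites}

We introduce {\em types}, numbered $0,1,\dots,\ell$ in the following order:
\begin{itemize}
\item three {\em clock} types $0,1,2$;
\item the {\em reading} types $[a,a']$, for $(a,a')\in\Gamma^2$, in
lexicographic order;
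\item the {\em writing} types $[c]$, for $c\in\Gamma$;
\item one {\em alarm} type $\ell$.
\end{itemize}
Put $K=4\ell^3$ and
$$
\rho_\tau=\tau+K\tau^2+K^2\tau^3,\qquad L=10\rho_\ell .
$$
A sum of three numbers $\rho_\tau$ lies in $[0,L)$, and its digits in base $K$
are the first three power sums of the indices. By Newton's identities,
\begin{equation}\label{sidon}
\mbox{$\rho_\sigma+\rho_\tau+\rho_\kappa \bmod L$ determines the multiset
$\{\sigma,\tau,\kappa\}$.}
\end{equation}
In particular the differences $\rho_\tau-\rho_\sigma$ with $\sigma\ne\tau$ are
nonzero and distinct modulo $L$.

For $T\in\Z$, the integer $LT+\rho_\tau$ is called the {\em site} of type $\tau$
at time $T$. Let $D$ be the set of differences of two sites. It satisfies
$D=-D=D+L$.

\begin{lemma}\label{three}
If $j-\rho_\kappa\in D$ for $\kappa=0,1,2$, then $j$ is a site.
\end{lemma}

\begin{proof}
Write $j\equiv\rho_\kappa+\rho_{\tau_\kappa}-\rho_{\sigma_\kappa}\pmod L$. If
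$j$ is not a site, then $\sigma_\kappa\notin\{\kappa,\tau_\kappa\}$. For
$\kappa=1,2$ the multisets $\{0,\tau_0,\sigma_\kappa\}$ and
$\{\kappa,\tau_\kappa,\sigma_0\}$ coincide by (\ref{sidon}). Hence
$\sigma_\kappa=\sigma_0$ and $\tau_0=\kappa$. This cannot hold for both values
of $\kappa$.
\end{proof}

\begin{definition}
For $n\ge3$, the set $\Sigma_n$ consists, for each time $T\ge0$, of the five
sites of types $0$, $1$, $2$, $[a_{T-1},a_{T-n}]$ and $[a_T]$. We denote by
$(u_j)_{j\in\Z}$ its characteristic sequence.
\end{definition}

Any $L$ consecutive integers include at most $10$ elements of $\Sigma_n$, and
$\Sigma_n$ contains all nonnegative multiples of $L$. Therefore
\begin{equation}\label{w}
w_j:=u_j+u_{j-1}+\cdots+u_{j-L+1}\in[1,10]\qquad(j\ge0).
\end{equation}

\subsection{Weights}

We define a function $\omega_n:\Z\to\Z$. For $i\notin D$, let $\omega_n(i)=21$
if $0<i<3L/2$, and $\omega_n(i)=0$ otherwise. On $D$ the function vanishes,
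except at the points $hL+\rho_\tau-\rho_\sigma$ listed in Table~\ref{weights}.

\begin{table}[ht]
\centering
\begin{tabular}{|clllr|}
\hline
$h$ & $\sigma$ & $\tau$ & Condition & Weight\\
\hline
$0$ & $0$ & $1$ or $2$ & & $-2$\\
$0$ & $0$ & reading or writing & & $-1$\\
$1$ & $1$ & $0$ & & $-1$\\
$1$ & $1$ & $2$ & & $1$\\
$0$ & reading & reading & $\sigma<\tau$ & $21$\\
$0$ & $[a,a']$ & $[c]$ & $c\ne F(a,a')$ & $21$\\
$0$ & $[c]$ & alarm & $c$ not rejecting & $21$\\
$1$ & $[c]$ & $[a,a']$ & $a\ne c$ & $21$\\
$n$ & $[c]$ & $[a,a']$ & $a'\ne c$ & $21$\\
\hline
\end{tabular}
\caption{The values of $\omega_n(hL+\rho_\tau-\rho_\sigma)$.}
\label{weights}
\end{table}

Only the last line depends on $n$. So we can write
\begin{equation}\label{split}
\omega_n(i)=\alpha(i)+\gamma(nL-i),
\end{equation}
where $\alpha$ and $\gamma$ are independent of $n$, and are supported in
$(0,3L/2)$ and $(0,L/10)$ respectively. Put
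$$
f_j=\sum_{p\in\Sigma_n}\omega_n(j-p),\qquad
f^*_j=\sum_{p\in\Sigma_n}\omega_n(p-j).
$$
The sign of $f_j$ will produce the carries. The mirror sum $f_j^*$ will appear
when we make our polynomials reciprocal.

\begin{proposition}\label{field}
\mbox{}
\begin{itemize}
\item[(i)] We have $f_0=0$. For $j\in\Sigma_n\setminus\{0\}$, we have $f_j=-2$
if $j$ has type $1$ or $j=\rho_2$, and $f_j=-1$ otherwise.
\item[(ii)] If $j\ge0$ and $j\notin\Sigma_n$, then $f_j\ge0$. Equality holds
exactly when $j$ is the alarm site at a time $T$ such that $a_T$ is rejecting.
\item[(iii)] For $j\in\Sigma_n$, we have $f^*_j=-6$ if $j$ has type $0$, and
$f^*_j=0$ otherwise. For $j\in\Z\setminus\Sigma_n$ we have $f_j^*\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $j$ is a site, at time $T$. Then only Table~\ref{weights}
contributes. We compute $f_j$ for $T\ge0$.
\begin{itemize}
\item For the clock types, the values in (i) are read from the table.

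\item For the type $[a,a']$ we get $-1$, plus $21$ for each of the following
conditions that holds: $T\ge1$ and $a\ne a_{T-1}$; $T\ge n$ and $a'\ne a_{T-n}$;
the type $[a_{T-1},a_{T-n}]$ precedes $[a,a']$. None holds if $j\in\Sigma_n$.
If $j\notin\Sigma_n$ and the first two fail, then $a\ge a_{T-1}$ and
$a'\ge a_{T-n}$, because letters of negative index are $0$. So the third holds.

\item For the type $[c]$ we get $-1$ if $c=a_T$, and $20$ otherwise.

\item For the alarm type we get $0$ if $a_T$ is rejecting, and $21$ otherwise.
\end{itemize}
We next compute $f_j^*$ for $T\in\Z$. For type $0$ it is $-2-2-1-1$ if $T\ge0$,
and $0$ otherwise. For type $1$ the weights $-1$ and $1$ occur together or not
at all, so it is $0$. For the other types every term is $0$ or $21$, and no
weight $21$ joins two elements of $\Sigma_n$.

Suppose now that $j$ is not a site. Negative weights occur only in $(0,L)$, so
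the negative terms in $f_j$, or in $f^*_j$, add up to at least $-20$. It is
enough to find one term equal to $21$.

If $j>\rho_2$, then $[j-L,j-1]$ contains elements of $\Sigma_n$ of all three
clock types. By Lemma~\ref{three} one of them contributes $21$ to $f_j$. Let
$0<j<\rho_2$. Since $\rho_\tau-\rho_{\tau-1}>\rho_2$ for $\tau\ge3$, the only
elements of $D$ in $(0,\rho_2)$ are $\rho_1$ and $\rho_2-\rho_1$. So $p=0$
contributes $21$, unless $j=\rho_2-\rho_1$, and in that case $p=\rho_1$ does.

Finally, if $f_j^*$ has a negative term, then $j>-L$. So $(j,j+3L/2)$ contains
elements of $\Sigma_n$ of all three clock types, and Lemma~\ref{three} applies
again.
\end{proof}

\section{First results}

\subsection{The Pisot number attached to a machine}\label{sec:pol}

In this section $z=t^7$. We identify a finitely supported sequence with its
generating polynomial, and put $\mu(z)=1+z+\cdots+z^{L-1}$. Let
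$$
W_0(t)=t\,\alpha(z)+t^6\gamma(z)+(t^2+t^3+t^4+t^5+40L\,t^7)\,\mu(z).
$$
This polynomial has degree less than $11L$.

The set $B=(7D+1)\cup(7D+6)$ is a union of classes modulo $7L$. Choose a set $G$
consisting of one integer from each class not contained in $B$, together with
one integer $g_0\equiv7\rho_1+1\pmod{7L}$. We require that the elements of $G$
lie between $50L$ and $400L^2$, and that any two differ by more than $30L$.
This is possible because $|G|\le7L$. The set $G$ plays no part in the
computation; its purpose will appear in Section~\ref{sec:other}. Define
\begin{gather*}
W(t)=W_0(t)+\sum_{g\in G}t^g,\qquad b=100\|W\|,\\
H(t)=bt+(b-20L)t^2+\tfrac b2t^3,\qquad Q=1-H-W .
\end{gather*}
Note that $\|W\|\ge40L^2$. Finally let
$$
\delta=\deg Q,\qquad P=Q^*,\qquad A(x)=W(x)+6x .
$$

For $k>\delta$ put $m=k+\delta$. We treat two cases together, with the notation
$$
\begin{array}{llll}
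\mbox{Salem case:} & R(t)=Q(t)+t^mQ(1/t), & \varepsilon=1, & b'=b;\\
\mbox{Pisot case:} & R(t)=Q(t)-t^mA(1/t), & \varepsilon=0, & b'=6.
\end{array}
$$
Thus $x^mR(1/x)$ is $x^kP+P^*$ in the first case and $x^kP-A$ in the second.

\begin{lemma}\label{pisot}
The polynomial $P$ is the minimal polynomial of a Pisot number $\theta$, and
$|A|<|P|$ on the unit circle. For $k>\delta$ the polynomial $x^kP-A$ has exactly
one root $\theta_k$ of modulus $\ge1$. It is a Pisot number, and
$\theta_k\to\theta$.
\end{lemma}

\begin{proof}
The zeros of $1+t+t^2/2$ have modulus $\sqrt2$, so its modulus on the unit
circle is at least $(\sqrt2-1)^2/2>1/12$. On that circle both $Q$ and the
polynomial $R$ of the Pisot case differ from $-bt(1+t+t^2/2)$ by at most
$3\|W\|=3b/100$. This gives $|P|>b/20>|A|$ there.

By Rouch\'e's theorem, each of $Q$ and $R$ has exactly one zero in the closed
unit disc. This zero lies in $(0,1)$, since both polynomials are positive at $0$
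and negative at $1$. As $P$ is monic and $P(0)\ne0$, it is irreducible. Lastly
$R\to Q$ uniformly on compact subsets of the open disc, so $\theta_k\to\theta$.
\end{proof}

From now on $\beta$ denotes $\beta_k$ in the Salem case and $\theta_k$ in the
Pisot case. In both cases $1/\beta$ is the only zero of $R$ in the open unit
disc.

\subsection{The expansions when $m\equiv7\pmod{7L}$}

\begin{proposition}\label{aligned}
Let $m=7nL+7>2\delta$, with $n\ge3$, and let $U(t)=\sum_{p\in\Sigma_n}z^p$.
\begin{itemize}
\item[(i)] The generating series of $d_\beta(1)$ is $1-RU$, and $\beta$ is a
Parry number.
\item[(ii)] We have $\lfloor\beta\rfloor=b$ and $19L<\beta^2\eta(\beta)<21L$.
The number $\beta_k$ is a Salem number.
\item[(iii)] The number $\beta$ is univoque if and only if $n\in E(\M)$.
\item[(iv)] Every period of $d_\beta(1)$ is a period of the sequence of
configurations of $\M$ on $n$ cells.
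\end{itemize}
\end{proposition}

\begin{proof}
Put $N=nL$ and $1-RU=\sum_{i\ge1}e_it^i$. We have
$$
t^mW_0(1/t)=z^N\bigl(t^6\alpha(1/z)+t\gamma(1/z)
+(t^5+t^4+t^3+t^2+40L)\mu(1/z)\bigr).
$$
Let $w_j'=w_{j-N+L-1}\in[0,10]$, with $w_i=0$ for $i<0$. Let $v_i\in[0,14L]$ be
the coefficient of $t^i$ in $U\sum_{g\in G}(t^g+t^{m-g})$. Using (\ref{split})
we obtain, for $j\ge0$,
\begin{equation}\label{digits}
\begin{aligned}
e_{7j+1}&=b\,u_j+f_j+v_{7j+1},\\
e_{7j+2}&=(b-20L)\,u_j+w_j+w_j'+v_{7j+2},\\
e_{7j+3}&=\tfrac b2\,u_j+w_j+w_j'+v_{7j+3},\\
e_{7j+4}&=\varepsilon\tfrac b2\,u_{j-N}+w_j+w_j'+v_{7j+4},\\
e_{7j+5}&=\varepsilon(b-20L)\,u_{j-N}+w_j+w_j'+v_{7j+5},\\
e_{7j+6}&=b'u_{j-N}+f^*_{j-N}+v_{7j+6},\\
e_{7j+7}&=40L(w_j+w'_{j+1})-u_{j+1}-\varepsilon u_{j-N}+v_{7j+7}.
\end{aligned}
\end{equation}
In each line the terms in $f,f^*,w,w',v$ come from $W$ and its mirror image, so
their sum is at most $2\|W\|=b/50$.

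Suppose that $j$ is a site. A contribution to $v_{7j+1}$ or $v_{7j+6}$ requires
some $p\in\Sigma_n$ with
$$
\begin{array}{llll}
g=7(j-p)+1&\mbox{or}& g=7(N+p-j)+6&\quad\mbox{for }v_{7j+1},\\
g=7(j-p)+6&\mbox{or}& g=7(N+p-j)+1&\quad\mbox{for }v_{7j+6}.
\end{array}
$$
These four numbers lie in $B$, so $g=g_0$. By (\ref{sidon}), $v_{7j+1}=0$ unless
$j$ has type $1$, and $v_{7j+6}=0$ unless $j$ has type $0$. Both are at most
$1$.

Together with (\ref{w}) and Proposition~\ref{field}, this gives the following
facts.
\begin{itemize}
\item We have $e_1=b$ and $e_2=b-20L+1$.
\item For $j\ge1$ we have $0\le e_{7j+1}\le b-1$. The value $0$ occurs exactly
when $j$ is the alarm site at a time $T$ with $a_T$ rejecting. In that case
$e_{7j+2}\le15L$.
\item The numbers $e_{7j+2},\dots,e_{7j+5}$ lie in $[1,b-1]$.
\item We have $0\le e_{7j+6}\le b$. Indeed $f^*_{j-N}+v_{7j+6}$ lies in $[-6,0]$
if $u_{j-N}=1$, and in $[0,b/50]$ otherwise.
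\item We have $40L-2\le e_{7j+7}\le b/50$.
\end{itemize}
Hence all the $e_i$ lie in $[0,b]$, and each occurrence of $b$ after the first
is followed by a number less than $e_2$. By Theorem~\ref{Pa}, $(e_i)$ is the
greedy expansion of $1$ in some base. The inverse of this base is a zero of
$RU$, and $U$ is positive on $(0,1)$, so the base is $\beta$. Since $(u_j)$ is
eventually periodic, (i) follows.

We have $\beta=b+r_1$ and $\beta r_1=b-20L+1+r_2$. Therefore
$$
\beta(\beta-1)\eta(\beta)=\beta(1-r_1)=20L-1+r_1-r_2\in(20L-2,\,20L).
$$
This gives the bounds in (ii). It also shows that $1-r_1>1/\beta$, so
$\beta+1/\beta$ lies strictly between $b$ and $b+1$. Thus $\beta_k$ is a Salem
number.

Let $n\in E(\M)$. If $e_{i+1}\ge1$, then $r_i\ge1/\beta>\eta(\beta)$. If
$e_{i+1}=0$, then $i+1\equiv6\pmod 7$, so
$r_i\ge(40L-2)/\beta^2>\eta(\beta)$. By Lemma~\ref{uni}, $\beta$ is univoque. If
$n\notin E(\M)$, there is a $j\ge1$ with $e_{7j+1}=0$. Then
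$r_{7j}<(15L+1)/\beta^2<\eta(\beta)$, and $\beta$ is not univoque. This proves
(iii).

Finally, $u_j=1$ if and only if $e_{7j+2}>b/2$. So a period $\pi$ of $(e_i)$ is
a period of $(u_j)$. Then $L\pi$ is one too, and $\pi$ is a period of $(a_T)$.
Lemma~\ref{rec} gives (iv).
\end{proof}

\subsection{The other values of $m$}\label{sec:other}

For the other values of $m$ we do not determine the whole expansion. We show
instead that the mirror image of $G$ creates a second representation before the
rest of $R$ has any effect.

\begin{proposition}\label{other}
If $m$ is large enough and $m\not\equiv7\pmod{7L}$, then $\beta$ is not
univoque.
\end{proposition}

\begin{proof}
Let $n\to\infty$ in Proposition~\ref{aligned}. Since $\theta$ is irrational, we
get $b<\theta<b+1$ and $\theta^2\eta(\theta)\ge19L$. So for all large $m$,
\begin{equation}\label{eta}
\lfloor\beta\rfloor=b,\qquad \beta^2\eta(\beta)>18L .
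\end{equation}

By Lemma~\ref{rec}(iii), the sets $\Sigma_n\cap[0,nL)$ increase to a set
$\Sigma$, which is $L$-periodic on $[3L,\infty)$. Write
$1-Q\sum_{p\in\Sigma}z^p=\sum e_i^\infty t^i$. These coefficients are the limits
of those in (\ref{digits}). In the limit the terms $u_{j-N}$ and $w'_j$
disappear, and $v_i\le7L$. Moreover $g_0$ gives $v_{7j+1}=1$ for every large
site $j$ of type $1$. Hence all the $e^\infty_i$ lie in $[0,b]$, and
\begin{equation}\label{limit}
\begin{array}{ll}
e^\infty_{7j+1}=b-1 & \mbox{for all large } j\in\Sigma,\\[2pt]
e^\infty_i\le b-12L & \mbox{for all } i\notin7\Sigma+1 .
\end{array}
\end{equation}

Call $(g,p,j)\in G\times\Sigma\times\Sigma$ a {\em collision} if
$m-g+7p=7j+1$. We claim that a collision exists. It is enough to find clock
types $\kappa,\kappa'$ and $g\in G$ with
$$
m-1+7(\rho_\kappa-\rho_{\kappa'})\equiv g\pmod{7L}.
$$
We can then take $p=\rho_\kappa$, and $j$ is a positive site of type $\kappa'$.
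If one of the nine left-hand sides is outside $B$, we are done. Otherwise
$m-1=7h+c$ with $c\in\{1,6\}$, and $h+\rho_\kappa-\rho_{\kappa'}\in D$ for all
$\kappa,\kappa'$. By Lemma~\ref{three}, both $h$ and $h+\rho_1$ are sites, and
(\ref{sidon}) gives $h\equiv0\pmod L$. The hypothesis on $m$ excludes $c=6$. So
$c=1$, and we take $\kappa=1$, $\kappa'=0$ and $g=g_0$. This proves the claim.

Choose a collision with $g$ maximal, and then with $p$ minimal. As $m$ is large,
$j$ is large and exceeds $p$. The periodicity of $\Sigma$ then gives $p<4L$, so
$7j+3<m-g+30L$. By the spacing of $G$,
$$
R(t)\equiv Q(t)-\sum_{g'\in G,\ g'\ge g}t^{m-g'}\pmod{t^{7j+4}} .
$$
Let $V=\sum_{p'\in\Sigma,\,p'<j}z^{p'}$ and $1-RV=\sum_{i\ge1}e'_it^i$, so that
$1=\sum e_i'\beta^{-i}$. For $i\le7j+3$ we have
$$
e_i'=e_i^\infty+Q_{i-7j}+v_i' .
$$
Here $Q_l$ is the coefficient of $t^l$ in $Q$ (zero for $l<0$), and
$v_i'\in[0,7L]$ is the coefficient of $t^i$ in $V\sum_{g'\ge g}t^{m-g'}$.

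By the choice of the collision, $v'_{7j+1}=1$, and $v'_{7j'+1}=0$ for all
$j'\in\Sigma$ with $j'<j$. It follows from (\ref{limit}) that
$$
0\le e_i'\le b\quad(i\le7j),\qquad e'_{7j}\ge1,\qquad
e'_{7j+1}=(b-1)-b+1=0 .
$$
Each of $e'_{7j+2}$ and $e'_{7j+3}$ equals $w_j-1$ plus a number in $[0,14L]$.
The three clocks give $w_j\ge3$, so both lie in $[1,15L]$. All the later
coefficients are at most $\|R\|\le6b$ in absolute value. Therefore
$y=\sum_{l\ge1}e'_{7j+l}\beta^{-l}$ satisfies
$$
|\beta^2y-e'_{7j+2}|\le\frac{15L}{\beta}+\frac{6b}{\beta(\beta-1)}<1 .
$$
By (\ref{eta}) we get $0<y<\eta(\beta)$, and Lemma~\ref{uni}(i) applies.
\end{proof}

\section{Main results}

\subsection{Univoque numbers in Pisot and Salem families}

\begin{theorem}\label{main}
Given a bounded machine $\M$, one can compute the minimal polynomial $P$ of a
Pisot number $\theta$, a polynomial $A\in\Z[x]$ with $|A|<|P|$ on the unit
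circle, and integers $c_1\ge1$ and $c_0$, such that for all large $k$ the
following are equivalent:
\begin{itemize}
\item[(i)] the Salem root $\beta_k$ of $x^kP+P^*$ is univoque;
\item[(ii)] the Pisot root $\theta_k$ of $x^kP-A$ is univoque;
\item[(iii)] $k=c_1n+c_0$ for some $n\in E(\M)$.
\end{itemize}
Moreover $\beta_k$ is a Parry number for all large $k\equiv c_0\pmod{c_1}$.
\end{theorem}

\begin{proof}
Take the polynomials of Section~\ref{sec:pol}, with $c_1=7L$ and $c_0=7-\delta$.
Apply Lemma~\ref{pisot} and Propositions~\ref{aligned} and~\ref{other}.
\end{proof}

\begin{theorem}\label{undec}
\mbox{}
\begin{itemize}
\item[(i)] No algorithm decides, given the minimal polynomial of a Pisot number,
whether its Salem sequence contains infinitely many univoque numbers.
\item[(ii)] No algorithm decides, given such a polynomial $P$ and $A\in\Z[x]$
with $|A|<|P|$ on the unit circle, whether infinitely many of the Pisot roots of
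$x^kP-A$ are univoque.
\end{itemize}
\end{theorem}

\begin{proof}
Given a Turing machine, let $\M$ simulate its first $n$ steps on the blank tape,
and reject unless it has halted by then. The set $E(\M)$ is infinite if and only
if the given machine halts. In each of the two families of Theorem~\ref{main}
the roots are pairwise distinct: a root $>1$ common to two members would be a
common root of $P$ and $P^*$, or of $P$ and $A$. The first is impossible since
$P$ is irreducible and not reciprocal, and the second since $A\neq0$ and
$|A|<|P|$ on the unit circle. So the halting problem reduces to each of the two
problems.
\end{proof}

\subsection{Long periods}

\begin{theorem}\label{long}
There exist $P$, $A$, $c_1$ and $c_0$ as above such that, for all large $n$ and
$k=c_1n+c_0$, the Salem number $\beta_k$ and the Pisot number $\theta_k$ are
univoque Parry numbers whose expansions of $1$ have least period at least $2^n$.
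\end{theorem}

\begin{proof}
Let $\M$ run cyclically through the $2^n$ binary words of length $n$ and never
reject. Apply Proposition~\ref{aligned}.
\end{proof}

These numbers are bounded, and their degrees are $O(n)$. A pattern
(\ref{pattern}) has period $O(l)$. So no such pattern describes their greedy or
lazy expansions (which coincide) along any infinite subprogression of these
indices.

\section{Recognizing Parry numbers and univoque numbers}

In this section an algebraic integer $\beta>1$ of degree at least $2$ is given
by the list of all coefficients of its minimal polynomial, in binary, and is the
largest real root of that polynomial. We call $\beta$ {\em hyperbolic} if it has
no conjugate on the unit circle.

\begin{lemma}\label{upper}
One can decide in polynomial space whether a hyperbolic algebraic integer is a
Parry number, and whether a Pisot number is univoque.
\end{lemma}

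\begin{proof}
Let $S$ be the minimal polynomial and $s$ the size of the input. Apply Mahler's
root separation bound \cite{Ma} to the squarefree part of $SS^*$. It shows that
the distances between conjugates $\beta'$ of $\beta$, and the numbers
$\bigl||\beta'|-1\bigr|$, are at least $2^{-s^{O(1)}}$.

If $\beta$ is a Parry number, then every conjugate of every remainder satisfies
$$
|r_i'|\le1+\frac{\lfloor\beta\rfloor}{\bigl||\beta'|-1\bigr|}.
$$
This follows from the recurrence for $r_i$ when $|\beta'|<1$, and from
(\ref{conj}) when $|\beta'|>1$. By Lagrange interpolation, the integer
coordinates of $r_i$ in the basis $1,\beta,\beta^2,\dots$ are then bounded by an
explicit number $X=2^{s^{O(1)}}$.

Run the greedy algorithm on these coordinates. Each step uses exact comparisons
of real algebraic numbers and takes polynomial time. If a coordinate exceeds $X$
in absolute value, then $\beta$ is not a Parry number. If this does not happen
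within $(2X+1)^{\deg S}+1$ steps, then a remainder has been repeated, and
$\beta$ is a Parry number. In that case we have met all the remainders, and can
test Lemma~\ref{uni}(ii) on the way.
\end{proof}

For the lower bounds, fix a language in PSPACE. Given a word, we can construct
in polynomial time a bounded machine $\M$ that writes this word on its tape and
then decides membership. There is a polynomially bounded $n_0$ such that, for
each $n\ge n_0$, the word belongs to the language if and only if $n\in E(\M)$.

\begin{theorem}
Deciding whether a Pisot number is univoque is PSPACE-complete. Deciding whether
a Salem number is univoque is PSPACE-hard.
\end{theorem}

\begin{proof}
Take $n=n_0+\delta$ in Proposition~\ref{aligned}. The minimal polynomials of
$\theta_k$ and $\beta_k$ can be computed from $R$ in polynomial time \cite{LLL}.
The upper bound is Lemma~\ref{upper}.
\end{proof}

For Parry numbers we use the same weights, but arrange that the alarm pushes a
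conjugate of the remainder out of the range allowed by (\ref{conj}).

\begin{theorem}\label{parry}
Deciding whether a hyperbolic algebraic integer $\beta$ is a Parry number is
PSPACE-complete. There is an absolute constant $C$ such that this remains true
for Perron numbers $\beta<C$ whose minimal polynomials have all their
coefficients in $[-C,C]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{upper} it is enough to construct, in time polynomial in $n$ and
the size of $\M$, such a $\beta$ which is a Parry number if and only if
$n\in E(\M)$.

Let $\lambda=343/370$. The polynomial $1+\lambda t+\lambda t^3$ vanishes at
$-5/7$, and its other two zeros are non-real of modulus greater than $1$. In
this proof $z=t^5$, and $b$ is a large multiple of $740$. All implied constants
are absolute, and $b$ is chosen in terms of these constants only. Put
$$
R(t)=1-bt(1+\lambda t+\lambda t^3)-22(t+t^2+t^4)\,\omega_n(z)
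-2(t-t^2-t^4+t^5)\,\mu(z).
$$
All non-constant coefficients of $R$ are even, and the leading one is
$-22\cdot21$. By Eisenstein's criterion $R^*$ is irreducible. It is monic and
not reciprocal, so it has no zero on the unit circle.

For $|t|\le9/10$ we have $R(t)=-bt(1+\lambda t+\lambda t^3)+O(1)$. So $R$ has
exactly two zeros in this disc, and both are real. One of them is
$\xi=-5/7+O(1/b)$. Since
$$
R\Bigl(\frac1{b+2}\Bigr)=-\frac\lambda b+O(b^{-2}),\qquad
R\Bigl(\frac1{b+3}\Bigr)=\frac{1-\lambda}b+O(b^{-2}),
$$
the other is $1/\beta$ with $b+2<\beta<b+3$. Thus $\beta$ is a hyperbolic Perron
number of bounded size and height, and $1/\xi$ is one of its conjugates.

Write $1-R\sum_{p\in\Sigma_n}z^p=\sum_{i\ge1}e_it^i$, so that
$1=\sum e_i\beta^{-i}$. For $j\ge0$,
\begin{gather*}
e_{5j+1}=b\,u_j+22f_j+2w_j,\qquad
e_{5j+2}=e_{5j+4}=\lambda b\,u_j+22f_j-2w_j,\\
e_{5j+3}=0,\qquad e_{5j+5}=2w_j-u_{j+1}.
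\end{gather*}
The support of $\omega_n$ is covered by three intervals of $L$ integers, so
$\sum_{p\in\Sigma_n}|\omega_n(j-p)|=O(1)$.

Suppose that $n\in E(\M)$. By (\ref{w}) and Proposition~\ref{field}, we have
$e_1=b+2$ and $0\le e_i\le b$ for $i\ge2$. As $\beta>b+2$, all the remainders of
this representation lie in $[0,1)$. So it is the greedy expansion, and it is
eventually periodic.

Suppose that $n\notin E(\M)$. Let $j>0$ be minimal with $f_j=0$; then $u_j=0$.
Put
$$
V=\sum_{p\in\Sigma_n,\ p<j}z^p+t^{5j+1}+t^{5j+3},\qquad
1-RV=\sum_{i\ge1}e_i't^i .
$$
Again $1=\sum e'_i\beta^{-i}$. We have $e'_1=b+2$, and $e'_i=e_i\in[0,b]$ for
$2\le i\le5j$. The next seven coefficients are
\begin{gather*}
e'_{5j+1}=2w_j-1,\qquad e'_{5j+2}=e'_{5j+4}=b+2-2w_j,\qquad
e'_{5j+3}=\lambda b-3,\\
e'_{5j+5}=2\lambda b+O(1),\qquad e'_{5j+6}=O(1),\qquad
e'_{5j+7}=\lambda b+O(1),
\end{gather*}
and all the later ones are $O(1)$.

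Let $Y(t)=\sum_{l\ge1}e'_{5j+4+l}t^l\in\Z[t]$. Then
$Y(1/\beta)=2\lambda+O(1/b)$ lies in $(1,2)$. Consider the digits
$e'_1,\dots,e'_{5j+3},e'_{5j+4}+1$. They leave the remainder
$Y(1/\beta)-1\in(0,1)$, and all but the first lie in $[0,b+1]$. Since
$\beta>b+2$, backward induction shows that all the intermediate remainders lie
in $[0,1)$. So these are the greedy digits, and $r_{5j+4}=Y(1/\beta)-1$. The
conjugate of this remainder corresponding to $1/\xi$ is
$$
Y(\xi)-1=b(2\lambda\xi+\lambda\xi^3)+O(1)=-\frac{123}{74}\,b+O(1).
$$
If $\beta$ were a Parry number, then by (\ref{conj}) this conjugate would be at
least
$$
-(b+2)\frac{|\xi|}{1-\xi^2}=-\frac{35}{24}\,b+O(1).
$$
This is impossible for large $b$, because $123/74>35/24$.
\end{proof}

\begin{corollary}
Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither the Parry numbers nor the
non-Parry algebraic integers can be characterized by the existence of a
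certificate of polynomial size that is verifiable in polynomial time from the
minimal polynomial.
\end{corollary}

\section{Comments, Open Questions and Further Work}

\begin{itemize}
\item Our results do not decide whether every Salem number is a Parry number.
This is expected in \cite{Sc}, and the heuristic of \cite{Bo96b} predicts the
opposite. Theorem~\ref{long} shows that any bound for the period would have to
be at least exponential in the degree, even within one Salem sequence. We do not
know whether the Salem numbers of Proposition~\ref{other} are Parry numbers.

\item The bases constructed here are much larger than $2$. For the regular Pisot
numbers in $(1,2)$ all the expansions are known \cite{Pan}. How small can the
limit be in Theorem~\ref{long}? Does a Salem sequence in $(1,2)$ already have
exponential periods?

\item Does Theorem~\ref{parry} hold for $\beta\in(1,2)$? Our use of Eisenstein's
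criterion would have to be replaced.

\item Is it decidable whether an interval with rational endpoints contains a
univoque Pisot number? Theorem~\ref{undec} does not settle this, since many
other families of Pisot numbers converge to our number $\theta$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ak} S. Akiyama, A family of non-sofic beta expansions,
{\em Ergodic Theory Dynam. Systems} {\bf 36} (2016), 343--354.

\bibitem{ABBPT} S. Akiyama, T. Borb\'ely, H. Brunotte, A. Peth\H{o},
J. M. Thuswaldner, Generalized radix representations and dynamical systems I,
{\em Acta Math. Hungar.} {\bf 108} (2005), 207--238.

\bibitem{AH} S. Akiyama, H. Hichri, Periodic expansion of one by Salem numbers,
arXiv:2206.06675.

\bibitem{AFH} J.-P. Allouche, C. Frougny, K. G. Hare, On univoque Pisot numbers,
{\em Math. Comp.} {\bf 76} (2007), 1639--1660.

\bibitem{Be} A. Bertrand, D\'eveloppements en base de Pisot et r\'epartition
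modulo 1, {\em C. R. Acad. Sci. Paris} {\bf 285} (1977), 419--421.

\bibitem{Bo89} D. W. Boyd, Salem numbers of degree four have periodic
expansions, in {\em Th\'eorie des nombres (Qu\'ebec, 1987)}, de Gruyter, 1989,
57--64.

\bibitem{Bo96a} D. W. Boyd, On beta expansions for Pisot numbers,
{\em Math. Comp.} {\bf 65} (1996), 841--860.

\bibitem{Bo96b} D. W. Boyd, On the beta expansion for Salem numbers of degree 6,
{\em Math. Comp.} {\bf 65} (1996), 861--875.

\bibitem{EJK} P. Erd\H{o}s, I. Jo\'o, V. Komornik, Characterization of the
unique expansions $1=\sum q^{-n_i}$ and related problems,
{\em Bull. Soc. Math. France} {\bf 118} (1990), 377--390.

\bibitem{Fi} A. Fink, Lattice games without rational strategies,
{\em J. Combin. Theory Ser. A} {\bf 119} (2012), 450--459.

\bibitem{GV} V. Gurvich, M. Vyalyi, Computational hardness of multidimensional
subtraction games, arXiv:2001.03962.

\bibitem{HH} K. G. Hare, H. Hichri, The Parry order of Perron numbers,
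arXiv:2603.19554.

\bibitem{HO} K. G. Hare, L. Orovec, Greedy $\beta$-expansions for families of
Salem numbers, arXiv:2504.10787.

\bibitem{HT} K. G. Hare, D. Tweedle, Beta-expansions for infinite families of
Pisot and Salem numbers, {\em J. Number Theory} {\bf 128} (2008), 2756--2765.

\bibitem{Hi} H. Hichri, Beta expansion of Salem numbers approaching Pisot
numbers with the finiteness property, {\em Acta Arith.} {\bf 168} (2015),
107--119.

\bibitem{JOS} P. Jan\v{c}ar, P. Osi\v{c}ka, Z. Sawa, Countdown games, and
simulation on (succinct) one-counter nets, arXiv:2008.11753.

\bibitem{KL} V. Komornik, P. Loreti, Unique developments in non-integer bases,
{\em Amer. Math. Monthly} {\bf 105} (1998), 636--639.

\bibitem{LW} U. Larsson, J. W\"astlund, From heaps of matches to the limits of
computability, {\em Electron. J. Combin.} {\bf 20} (2013), no.~3, P41.

\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, L. Lov\'asz, Factoring polynomials
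with rational coefficients, {\em Math. Ann.} {\bf 261} (1982), 515--534.

\bibitem{Ma} K. Mahler, An inequality for the discriminant of a polynomial,
{\em Michigan Math. J.} {\bf 11} (1964), 257--262.

\bibitem{Pan} M. Panju, Beta expansions for regular Pisot numbers,
arXiv:1103.2147.

\bibitem{Pa} W. Parry, On the $\beta$-expansions of real numbers,
{\em Acta Math. Acad. Sci. Hungar.} {\bf 11} (1960), 401--416.

\bibitem{Re} A. R\'enyi, Representations for real numbers and their ergodic
properties, {\em Acta Math. Acad. Sci. Hungar.} {\bf 8} (1957), 477--493.

\bibitem{Sa} R. Salem, Power series with integral coefficients,
{\em Duke Math. J.} {\bf 12} (1945), 153--172.

\bibitem{Sc} K. Schmidt, On periodic expansions of Pisot numbers and Salem
numbers, {\em Bull. London Math. Soc.} {\bf 12} (1980), 269--278.

\bibitem{So} B. Solomyak, Conjugates of beta-numbers and the zero-free domain
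for a class of analytic functions, {\em Proc. London Math. Soc.} {\bf 68}
(1994), 477--498.

\end{thebibliography}

\end{document}
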